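\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ep{\varepsilon}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the expected Euler characteristic approximation for Gaussian random fields with general variance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth centered Gaussian field on a rectangle $T$, whose variance need not be constant. A theorem of Cheng states that $\P\{\sup_T X\ge u\}$ and the expected Euler characteristic of $\{X\ge u\}$ differ by a super-exponentially small amount as $u\to\infty$. We give a short proof under the same hypotheses. The error comes from sample paths with two extended outward critical points above $u$. We show that on such paths an auxiliary bounded Gaussian process, of strictly smaller maximal variance, also reaches $u$. The first-order Kac--Rice formula and the Borell--TIS inequality then finish the proof. No second moments of numbers of critical points are needed, and all faces of $T$ are treated at once.
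\end{abstract}

\section{Introduction}

Let $X=\{X(t),\,t\in T\}$ be a smooth centered Gaussian random field with maximal variance $\sigma_T^2$, and let $A_u=\{t\in T: X(t)\ge u\}$. The probability that $A_u$ is nonempty is rarely computable, whereas the mean of its Euler characteristic $\chi(A_u)$ is an explicit integral. The expected Euler characteristic (EEC) approximation asserts that, for some $\alpha>0$,
\begin{equation}\label{eq:intro}
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}=\E\{\chi(A_u)\}+o\big(e^{-u^2/(2\sigma_T^2)-\alpha u^2}\big),\qquad u\to\infty .
\end{equation}
The books \cite{AT,AW,Pit} describe this and other approaches to Gaussian suprema.

For constant variance, \eqref{eq:intro} is due to Taylor, Takemura and Adler \cite{TTA}. Aza\"is and Wschebor \cite{AW08} gave another treatment, which also covers certain fields whose variance is maximal only in the top-dimensional face. Cheng and Xiao \cite{CX} considered fields with stationary increments. Kuriki, Takemura and Taylor \cite{KTT} obtained the analogous result for the tube method, for fields of nonconstant variance on closed manifolds with a finite Karhunen--Lo\`eve expansion. The theorem for general variance functions on a rectangle was proved by Cheng \cite{Cheng}. Its delicate case is that of a boundary point where the variance is maximal and some of its normal derivatives vanish.

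The proof in \cite{Cheng} starts from the Bonferroni inequality and needs four estimates. The second factorial moment of the number of maxima on a face is bounded by a lemma of Piterbarg \cite{PitRice}. Mixed moments for non-adjacent faces are bounded by the two-point Kac--Rice formula. For adjacent faces, the domain of the two-point integral is split into regions, on which estimates from \cite{CX} are invoked. Finally, the mean number of maxima is compared with the EEC.

Here we replace these estimates by two short propositions. If a path has two extended outward critical points, the lower of them at $t$, then one of $2N+2$ explicit linear functionals $w$ is nonnegative on that path and satisfies $\Cov(X(t),X(t)+w(X))\le\sigma_T^2-c$ (Proposition \ref{prop:pair}). Adding a small multiple of $w(X)$ to $X(t)$ then does not lower the value, but it pushes the variance uniformly below $\sigma_T^2$, and this gives the exponential gain (Proposition \ref{prop:small}). We never condition at two points, so no covariance matrix degenerates. Apart from elementary Gaussian facts, we use only the Morse formula, the first-order Kac--Rice formula and the Borell--TIS inequality. The first two are needed in any case to write the EEC as an integral.

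Several ideas are borrowed. Bounding the error pathwise by a count of superfluous critical points, and estimating that count by a first-order Kac--Rice formula and Gaussian concentration, is the strategy of \cite{TTA}; see also \cite{AW08}. The auxiliary process of \cite{TTA} is a normalized regression residual, which is singular on the diagonal. One of our functionals comes from the classical device of passing to $(X(s)+X(t))/2$ \cite{Pit}, and another from the usual uniqueness proof for variational inequalities \cite{KS}. Outward derivatives are played against the negativity of $\E\{X(t)\nabla^2X(t)\}$ in \cite{CX,Cheng}. Linear functionals of small variance control the geometry of high excursions in \cite{AMS}, and a related uniqueness result for the peak of a high cluster, at unit variance, appears in \cite{CHS}. What we believe to be new is the perturbation of $X(t)$ by bounded functionals, which lets one compactness argument cover every position of the two points. As in \cite{Cheng}, the best $\alpha$ is not identified.

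Sections \ref{sec:notation} and \ref{sec:main} give the hypotheses and the statements. Section \ref{sec:outline} reduces the problem to paths with two critical points and records the standard tools. The two propositions are proved in Sections \ref{sec:small} and \ref{sec:pair}. Section \ref{sec:proof} deduces the main theorem, as well as the two simplified approximations of \cite{Cheng}.

\section{Notation and assumptions}\label{sec:notation}

Throughout, $T=\prod_{i=1}^N[a_i,b_i]$ with $a_i<b_i$, and $[N]=\{1,\dots,N\}$. Subscripts on functions denote partial derivatives, and $|\cdot|$ is the Euclidean norm of a vector or the operator norm of a matrix. We give $C^2(T)$ the norm
\[
\|f\|=\max_{t\in T}\max\{|f(t)|,\,|\nabla f(t)|,\,|\nabla^2f(t)|\},
\]
which makes it a separable Banach space.

The rectangle is the disjoint union of its relatively open faces. On a face $K$, the coordinates $t_i$ with $i$ in a set $\tau(K)\subset[N]$ range over $(a_i,b_i)$. Each other coordinate $t_\ell$ is fixed at $b_\ell$ or at $a_\ell$, and we set $\ep_\ell^*=1$ or $\ep_\ell^*=-1$ accordingly. The gradient and Hessian in the coordinates $\tau(K)$ are written $\nabla f_{|K}$ and $\nabla^2f_{|K}$. When $K$ is a vertex, determinants and densities of these empty arrays equal $1$, conditioning on them is void, and $\int_K$ means evaluation.

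We call $t\in K$ a \emph{critical point} of $f$ if $\nabla f_{|K}(t)=0$, and define its \emph{sign} as $\sgn\det(-\nabla^2f_{|K}(t))$. It is \emph{extended outward} if, in addition, $\ep^*_\ell f_\ell(t)\ge0$ for all $\ell\notin\tau(K)$. Thus $t\in T$ is an extended outward critical point exactly when, for every $i$,
\begin{equation}\label{eq:outward}
f_i(t)\ge0\ \text{ if } t_i>a_i,\qquad f_i(t)\le0\ \text{ if } t_i<b_i .
\end{equation}

For a centered Gaussian field $X$, put
\begin{gather*}
\nu(t)=\Var X(t),\qquad \sigma_T^2=\sup_{t\in T}\nu(t),\qquad \mathcal I(t)=\{i:\nu_i(t)=0\},\\
\Sigma(t)=\E\{X(t)\nabla^2X(t)\},\qquad \Lambda(t)=\Cov(\nabla X(t)).
\end{gather*}
The hypotheses are those of \cite{Cheng}.
\begin{itemize}
\item[({\bf H}1)] The paths of $X$ are almost surely in $C^2(\R^N)$, and for some $C,\eta>0$ we have $\E(X_{ij}(t)-X_{ij}(s))^2\le C|t-s|^{2\eta}$ for all $s,t\in T$ and all $i,j$.
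\item[({\bf H}2)] For distinct $s,t\in T$, the values at $s$ and $t$ of $X$, $X_i$ and $X_{ij}$ $(i\le j)$ form a non-degenerate Gaussian vector.
\item[({\bf H}3)] If $\nu(t)=\sigma_T^2$, the face containing $t$ has dimension at most $N-2$, and $\#\mathcal I(t)\ge2$, then the submatrix of $\Sigma(t)$ indexed by $\mathcal I(t)$ is negative definite.
\end{itemize}
Under ({\bf H}1), $X$ is a Gaussian random element of $C^2(T)$, so that
\[
V:=\E\|X\|^2<\infty
\]
by Fernique's theorem (or by \eqref{eq:Borell} below). Dominated convergence therefore shows that the covariances between $X$ and its derivatives of order at most two are continuous, and that
\begin{equation}\label{eq:nu}
\nu_i(t)=2\E\{X(t)X_i(t)\},\qquad \tfrac12\nabla^2\nu(t)=\Sigma(t)+\Lambda(t).
\end{equation}
We use ({\bf H}3) in the following form. It is part of \cite[Proposition 2.1]{Cheng}, and we include the proof.

\begin{proposition}\label{prop:H3}
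Assume {\rm({\bf H}1)--({\bf H}3)}. If $\nu(t)=\sigma_T^2$ and $v$ is a unit vector with $v_i\nu_i(t)=0$ for all $i$, then $v^\top\Sigma(t)v<0$.
\end{proposition}

\begin{proof}
The vector $v$ is supported on $\mathcal I(t)$, so the claim holds at the points covered by ({\bf H}3). At any other point, at most one index $i$ has both $v_i\ne0$ and $t_i\in\{a_i,b_i\}$. Replacing $v$ by $-v$ if necessary, we have $t+hv\in T$ for small $h\ge0$. The function $h\mapsto\nu(t+hv)$ is maximal at $0$ and has derivative zero there, so $v^\top\nabla^2\nu(t)v\le0$. By \eqref{eq:nu} and ({\bf H}2), $v^\top\Sigma(t)v\le-v^\top\Lambda(t)v<0$.
\end{proof}

\section{Main results}\label{sec:main}

A function of $u$ is \emph{super-exponentially small} if it is $o(e^{-u^2/(2\sigma_T^2)-\alpha u^2})$ as $u\to\infty$ for some $\alpha>0$. For a face $K$ of dimension $k$ and a set $S\subset[N]$, define
\begin{align*}
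I_u(K,S)=(-1)^k\int_K\E\big\{&\det\nabla^2X_{|K}(t)\,\one_{\{X(t)\ge u,\ \ep^*_\ell X_\ell(t)\ge0\ \forall\ell\in S\setminus\tau(K)\}}\\
&\big|\,\nabla X_{|K}(t)=0\big\}\,p_{\nabla X_{|K}(t)}(0)\,dt,
\end{align*}
where $p_\xi$ is the density of $\xi$. The main theorem is \cite[Theorem 3.1]{Cheng}.

\begin{theorem}\label{thm:main}
Let $X$ be a centered Gaussian random field satisfying {\rm({\bf H}1)--({\bf H}3)}. Then $\E\{\chi(A_u)\}=\sum_K I_u(K,[N])$, the sum being over all faces of $T$, and there is $\alpha>0$ such that, as $u\to\infty$,
\[
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}=\E\{\chi(A_u)\}+o\Big(\exp\Big\{-\frac{u^2}{2\sigma_T^2}-\alpha u^2\Big\}\Big).
\]
\end{theorem}

The method also gives the two variants in \cite[Theorems 3.2 and 3.3]{Cheng}, where some sign constraints or faces are omitted.

\begin{theorem}\label{thm:boundary}
Assume {\rm({\bf H}1)} and {\rm({\bf H}2)}. Suppose that $\mathcal I(t)=\tau(K)$ for every face $K$ and every $t\in K$ with $\nu(t)=\sigma_T^2$. Then $\P\{\sup_TX\ge u\}-\sum_KI_u(K,\emptyset)$ is super-exponentially small.
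\end{theorem}

\begin{theorem}\label{thm:unique}
Assume {\rm({\bf H}1)--({\bf H}3)}, and suppose that $\nu$ has a unique maximum point $t^*$ in $T$. Then
\[
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}-\sum_{K:\ t^*\in\bar K,\ \tau(K)\subset\mathcal I(t^*)}I_u(K,\mathcal I(t^*))
\]
is super-exponentially small.
\end{theorem}

\section{Outline of the proofs and standard tools}\label{sec:outline}

\subsection{Reduction to two critical points}

Let $M$ be the total number of critical points of $X$, on all faces and at all heights. Let $\mathcal E_u$ be the set of extended outward critical points with $X(t)\ge u$. We use the \emph{Morse formula} \cite[Corollary 9.3.5 and Sections 9.4 and 11.3]{AT}: under ({\bf H}1) and ({\bf H}2), for each $u$, almost surely $M$ is finite, every critical point has sign $\pm1$, and
\begin{equation}\label{eq:Morse}
\chi(A_u)=\sum_K\ \sum_{t\in\mathcal E_u\cap K}\sgn\det(-\nabla^2X_{|K}(t)).
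\end{equation}
If $\sup_TX<u$, the sum is empty. Otherwise $\mathcal E_u$ contains a global maximum point of $X$, whose sign is $+1$. Hence, almost surely,
\begin{equation}\label{eq:pathwise}
\big|\chi(A_u)-\one_{\{\sup_TX\ge u\}}\big|\le M\,\one_{\{\#\mathcal E_u\ge2\}}.
\end{equation}
Section \ref{sec:small} describes events on which the integral of $M$ is super-exponentially small, and Section \ref{sec:pair} shows that $\{\#\mathcal E_u\ge2\}$ is one of them.

\subsection{Gaussian tools}

Given $\nabla X_{|K}(t)=0$, the field $X$ has the law of the centered Gaussian field $Y=X-\E\{X\mid\nabla X_{|K}(t)\}$. For every continuous linear functional $L$ on $C^2(T)$,
\begin{equation}\label{eq:cond}
\Var L(Y)\le\Var L(X),\qquad\text{and}\qquad \E\|Y\|\le2\E\|X\|\le2\sqrt V .
\end{equation}
In particular, each conditional moment of $|\det\nabla^2X_{|K}(t)|$ is bounded uniformly in $t\in K$. So is $p_{\nabla X_{|K}(t)}(0)$, since $\Lambda$ is continuous and positive definite on $T$.

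The \emph{Kac--Rice formula with weights} states that, under ({\bf H}1) and ({\bf H}2), for every bounded Borel function $G$ on $K\times C^2(T)$,
\begin{equation}\label{eq:KR}
\begin{split}
&\E\sum_{t\in K:\,\nabla X_{|K}(t)=0}G(t,X)\\
&\qquad=\int_K\E\big\{|\det\nabla^2X_{|K}(t)|\,G(t,X)\,\big|\,\nabla X_{|K}(t)=0\big\}\,p_{\nabla X_{|K}(t)}(0)\,dt .
\end{split}
\end{equation}
This is \cite[Theorem 6.4]{AW}, also stated as \cite[Theorem 2]{AW08}. It is applied to the non-degenerate $C^1$ Gaussian field $\nabla X_{|K}$, whose zeros are almost surely regular, with the continuous field $(X,\nabla X,\nabla^2X)$ as the mark. The references take $G$ bounded and continuous and restrict $t$ to a compact subset of $K$. Each side is the integral of $G$ against a finite Borel measure, so the two measures coincide, and exhausting $K$ gives \eqref{eq:KR}. Taking $G=1$ shows that $\E M<\infty$.

The \emph{Borell--TIS inequality} \cite[Theorem 2.1.1]{AT} states that if $(\xi_j)$ is a countable, almost surely bounded, centered Gaussian family with variances at most $\theta^2$, then $\E\sup_j\xi_j<\infty$ and
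\begin{equation}\label{eq:Borell}
\P\Big\{\sup_j\xi_j\ge\E\sup_j\xi_j+x\Big\}\le e^{-x^2/(2\theta^2)},\qquad x\ge0 .
\end{equation}

\section{Estimation of super-exponential smallness}\label{sec:small}

For $c>0$, let $\mathcal P_c$ be the deterministic set of pairs $(t,w)$, where $t\in T$ and $w$ is a linear functional on $C^2(T)$ of norm at most $1$, such that
\[
\nu(t)+\E\{X(t)w(X)\}\le\sigma_T^2-c .
\]

\begin{proposition}\label{prop:small}
Assume {\rm({\bf H}1)} and {\rm({\bf H}2)}, and fix $c>0$. For each $u$, let $D_u$ be a random variable such that, almost surely, $|D_u|\le M$, and $D_u=0$ unless
\begin{equation}\label{eq:event}
X(t)\ge u\ \text{ and }\ w(X)\ge0\quad\text{for some }(t,w)\in\mathcal P_c .
\end{equation}
Then $\E|D_u|$ is super-exponentially small.
\end{proposition}

\begin{proof}
Decreasing $c$ enlarges $\mathcal P_c$, so we may assume $c\le\sigma_T^2/2$. Put $\delta=c/V\le1/2$. For $(t,w)\in\mathcal P_c$,
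\begin{align*}
\Var\big(X(t)+\delta w(X)\big)
&=(1-2\delta)\nu(t)+2\delta\big[\nu(t)+\E\{X(t)w(X)\}\big]+\delta^2\E\{w(X)^2\}\\
&\le\sigma_T^2-2\delta c+\delta^2V=\sigma_T^2-c^2/V=:\theta^2 .
\end{align*}
Define
\[
Z(f)=\sup_{(t,w)\in\mathcal P_c}\big[f(t)+\delta w(f)\big],\qquad f\in C^2(T).
\]
Then \eqref{eq:event} implies $Z(X)\ge u$. The functionals in the supremum have norm at most $2$. Hence $Z$ is continuous, $|Z(f)|\le2\|f\|$, and, since $C^2(T)$ is separable, a fixed countable subfamily has the same supremum. By \eqref{eq:cond} and \eqref{eq:Borell}, for every face $K$, every $s\in K$ and $u\ge4\sqrt V$,
\[
\P\{Z(X)\ge u\mid\nabla X_{|K}(s)=0\}\le\exp\Big\{-\frac{(u-4\sqrt V)^2}{2\theta^2}\Big\}.
\]
Choose $q>1$ with $q\theta^2<\sigma_T^2$. Apply \eqref{eq:KR} with the weight $\one_{\{Z(X)\ge u\}}$, and then H\"older's inequality with exponents $q/(q-1)$ and $q$. The density and the conditional moments of the determinant are bounded, so
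\begin{align*}
\E|D_u|\le\E\{M\one_{\{Z(X)\ge u\}}\}
&\le C_1\sum_K\int_K\P\{Z(X)\ge u\mid\nabla X_{|K}(s)=0\}^{1/q}\,ds\\
&\le C_2\exp\Big\{-\frac{(u-4\sqrt V)^2}{2q\theta^2}\Big\},
\end{align*}
with $C_1,C_2$ independent of $u$. This is super-exponentially small because $q\theta^2<\sigma_T^2$.
\end{proof}

\section{Estimation of covariances for a pair of critical points}\label{sec:pair}

\begin{proposition}\label{prop:pair}
Assume {\rm({\bf H}1)--({\bf H}3)}. There is $c>0$ with the following property. If $s\ne t$ are extended outward critical points of a function $f\in C^2(T)$ and $f(s)\ge f(t)$, then $w(f)\ge0$ for some $w$ with $(t,w)\in\mathcal P_c$.
\end{proposition}

\begin{proof}
For distinct $s,t\in T$, put $v=(t-s)/|t-s|$. Let $\mathcal W(s,t)$ consist of the $2N+2$ linear functionals that send $g\in C^2(T)$ to
\begin{gather}
\tfrac12\big(g(s)-g(t)\big),\label{eq:w0}\\
v_i\,g_i(t)\quad\text{and}\quad-v_i\,g_i(s),\qquad i=1,\dots,N,\label{eq:w1}\\
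\frac{\langle v,\nabla g(t)-\nabla g(s)\rangle}{|t-s|}=\int_0^1v^\top\nabla^2g\big(s+r(t-s)\big)v\,dr .\label{eq:w2}
\end{gather}
Each has norm at most $1$.

If $f,s,t$ are as in the statement, all these functionals are nonnegative at $f$. For \eqref{eq:w0} this is assumed. If $v_i>0$, then $a_i\le s_i<t_i\le b_i$, so \eqref{eq:outward} gives $f_i(t)\ge0\ge f_i(s)$; if $v_i<0$, the roles of $s$ and $t$ are exchanged. This settles \eqref{eq:w1}. Finally, \eqref{eq:w2} is the sum of the functionals \eqref{eq:w1} divided by $|t-s|$.

It remains to find $c>0$ such that every $\mathcal W(s,t)$ contains some $w$ with $(t,w)\in\mathcal P_c$. If there is none, then there are points $s^n\ne t^n$ with
\begin{equation}\label{eq:contra}
\nu(t^n)+\E\{X(t^n)w(X)\}>\sigma_T^2-1/n\qquad\text{for all }w\in\mathcal W(s^n,t^n).
\end{equation}
Along a subsequence, $s^n\to s$, $t^n\to t$ and $(t^n-s^n)/|t^n-s^n|\to v$, where $|v|=1$. We let $n\to\infty$ in \eqref{eq:contra} for the three kinds of functionals in turn, using the continuity of the covariances.

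\begin{itemize}
\item From \eqref{eq:w0} we get $\nu(t)+\E\{X(s)X(t)\}\ge2\sigma_T^2$. Neither term exceeds $\sigma_T^2$, so both equal $\sigma_T^2$. Then $\E(X(s)-X(t))^2=\nu(s)-\sigma_T^2\le0$, and ({\bf H}2) forces $s=t$.
\item From \eqref{eq:w1} we now get $\pm v_i\E\{X(t)X_i(t)\}\ge0$ with both signs. Thus $v_i\nu_i(t)=0$ for every $i$.
\item From \eqref{eq:w2} we get $v^\top\Sigma(t)v\ge0$.
\end{itemize}
Together these conclusions contradict Proposition \ref{prop:H3}.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

Let $\mu_u(K,S)$ be the sum of the signs of the critical points $t\in K$ of $X$ at which $X(t)\ge u$ and $\ep^*_\ell X_\ell(t)\ge0$ for all $\ell\in S\setminus\tau(K)$. Since $|\det B|\sgn\det(-B)=(-1)^k\det B$ for a $k\times k$ matrix $B$, formula \eqref{eq:KR} gives
\begin{equation}\label{eq:mean}
\E\{\mu_u(K,S)\}=I_u(K,S).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
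By \eqref{eq:Morse}, $\chi(A_u)=\sum_K\mu_u(K,[N])$, so \eqref{eq:mean} yields the integral formula. Put $D_u=\chi(A_u)-\one_{\{\sup_TX\ge u\}}$. By \eqref{eq:pathwise}, $|D_u|\le M$, and $D_u\ne0$ only if $X$ has extended outward critical points $s\ne t$ with $X(s)\ge X(t)\ge u$. In that case \eqref{eq:event} holds with the constant $c$ of Proposition \ref{prop:pair}. By Proposition \ref{prop:small}, $\E D_u$ is super-exponentially small.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:boundary} and \ref{thm:unique}]
In the setting of Theorem \ref{thm:boundary}, a maximum point $t\in K$ of $\nu$ has $\mathcal I(t)=\tau(K)$, and $\nabla^2\nu_{|K}(t)$ is negative semi-definite. So ({\bf H}3) holds by \eqref{eq:nu}, and Theorem \ref{thm:main} applies in both settings.

Let $D_u$ be $\chi(A_u)$ minus the sum of the variables $\mu_u(K,S)$ corresponding to the terms $I_u(K,S)$ in the statement. By \eqref{eq:mean}, it suffices to check that $D_u$ satisfies the hypotheses of Proposition \ref{prop:small}. Clearly $|D_u|\le M$. If $D_u\ne0$, some critical point $t\in K$ with $X(t)\ge u$ is counted in exactly one of the two sums. There are three possible reasons, and for each we name a functional $w_t$ with $w_t(X)\ge0$.
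\begin{itemize}
\item[(i)] The face $K$ is retained, and $t$ violates an omitted constraint $\ep_\ell^*X_\ell(t)\ge0$. Take $w_t(g)=-\ep^*_\ell g_\ell(t)$.
\item[(ii)] The face $K$ is omitted because $t^*\notin\bar K$. Take $w_t=0$.
\item[(iii)] The face $K$ is omitted because $\nu_i(t^*)\ne0$ for some $i\in\tau(K)$. Take $w_t(g)=-\sgn(\nu_i(t^*))\,g_i(t)$.
\end{itemize}
These formulas define finitely many deterministic families $(w_t)_{t\in\bar K}$. For each family, $\gamma(t)=\E\{X(t)w_t(X)\}$ is continuous on $\bar K$ and negative wherever $\nu(t)=\sigma_T^2$. In (ii) there is no such point, and in (iii) this follows from \eqref{eq:nu}. In (i), maximality gives $\ep^*_\ell\nu_\ell(t)\ge0$, while $\nu_\ell(t)\ne0$, either by the hypothesis of Theorem \ref{thm:boundary} or because $t=t^*$ and $\ell\notin\mathcal I(t^*)$.

By compactness there is $c>0$ such that $\nu+\min\{\gamma,0\}\le\sigma_T^2-c$ on $\bar K$ for every family. Hence $(t,w_t)$ or $(t,0)$ belongs to $\mathcal P_c$, and $D_u\ne0$ implies \eqref{eq:event}.
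\end{proof}

\end{document}
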